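\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vreg}{V^{\mathrm{reg}}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Primitive factorisations and Galois coverings]{Hurwitz orbits of primitive factorisations\\ through Galois coverings of the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ripoll proved that the Hurwitz orbit of a primitive factorisation of a Coxeter element, in a well-generated complex reflection group $W$, is determined by the conjugacy class of its long factor. We give a short proof. A factorisation defines a $W$-covering of the projective line, and an Euler characteristic computation shows that this covering comes from a line in the orbit space of $W$. The theorem follows by moving the line. We use neither the Lyashko--Looijenga covering nor the case-by-case results on reduced decompositions behind the original proof. The transitivity of the Hurwitz action on reduced decompositions comes out as a special case.

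\medskip
\noindent\textbf{Keywords:} Hurwitz action, complex reflection group, Coxeter element, discriminant, Galois covering.
\end{abstract}

\maketitle

\section*{Introduction}

Let $W\subseteq \GL(V)$ be a finite complex reflection group and $n=\dim V$. We may and do assume that $V^W=0$. The group is supposed to be \emph{well generated}, that is, generated by $n$ reflections; it may be reducible. We fix a Coxeter element $c$ of $W$ (Definition~\ref{defcox}). For $w\in W$, we write $V^w$ for its fixed space and $\ell(w)$ for the least number of reflections with product $w$. An expression of this least length is a \emph{reduced decomposition} of $w$.

\begin{defn}
A \emph{block factorisation} of $c$ is a tuple of nontrivial elements of $W$ whose product is $c$ and whose lengths add up to $\ell(c)$. It is \emph{primitive} if exactly one entry, the \emph{long factor}, is not a reflection.
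\end{defn}

\subsection*{Hurwitz action}
The braid group $B_m$ acts on the $m$-tuples of elements of any group. Its generator $\sigma_j$ changes the entries in positions $j$ and $j+1$ by the rule
\[ (a,b)\longmapsto (b,\,b^{-1}ab). \]
This action commutes with group homomorphisms and preserves the product of the entries. A braid permutes the conjugacy classes of the entries according to its underlying permutation. We say that it \emph{fixes the first strand} if this permutation fixes the first position.

\subsection*{Primitive factorisations}
Our aim is a new proof of the main theorem of \cite{Ripoll}.

\begin{thm}[Ripoll]\label{thmmain}
The Hurwitz orbits of primitive factorisations of $c$ are classified by the conjugacy class in $W$ of the long factor: two of them share an orbit exactly when their long factors are conjugate.
\end{thm}

The proof has two steps. The orbit space $W\backslash V\simeq\C^n$ has a preferred direction, and the monodromy of $V\to W\backslash V$ along a line in that direction is a factorisation of $c$. We first show that every factorisation arises in this way, with branch points of our choice. To do so, we build the abstract $W$-covering of $\PP$ with the given monodromy and map it to $V$ by solving a Mittag-Leffler problem. The obstruction lies in a space whose dimension is bounded by $n-\sum\codim V^{u_j}$, where the $u_j$ are the factors, and this number is zero. Next, two primitive factorisations with long factors conjugate to $u$ correspond to two points of the vector space $V^u$. A generic path between these points gives the required braid.

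Part~\ref{partdisc} collects the invariant theory we need, and Part~\ref{partgeo} defines the monodromy of a line. The two steps occupy Parts~\ref{partreal} and~\ref{partorb}. Part~\ref{partstrong} deduces the stronger form of the theorem stated in \cite{Ripoll}, and the case of reflections.

\subsection*{Earlier work}
Reading factorisations off lines in $W\backslash V$ goes back to Looijenga \cite{Looijenga}, and to Bessis \cite{Bessis} for complex groups. Ripoll's proof rests on Bessis's theorems that the Lyashko--Looijenga map is finite and generically a covering, and that its fibres are in bijection with factorisations (the \emph{trivialisation theorem}). It adds a study of this map over each stratum and of parabolic Coxeter elements. The trivialisation theorem in turn relies on the transitivity of the Hurwitz action on the reduced decompositions of $c$ and on their number \cite[\S7]{Bessis}. Both facts now have uniform proofs for real groups (see \cite{BDSW} and the introduction of \cite{Douv}). For the other groups they were checked case by case, partly by computer. Douvropoulos's later work on primitive factorisations \cite{Douv} also starts from the trivialisation theorem.

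None of these results is used here. They are replaced by Theorem~\ref{thmreal}, which amounts to the surjectivity half of the trivialisation theorem and which we prove directly. We have not found this proof in the literature. For the symmetric group it reduces to the classical use of Riemann's existence theorem to construct polynomials with given monodromy \cite{Looijenga,LZ}. The count in Lemma~\ref{lemvanish} is a standard one, in the style of Chevalley--Weil \cite{CW} and Scott \cite{Scott}. Recovering a point of an orbit space from monodromy data is also a theme of the theory of flat structures \cite{Dubrovin,KMS}. In the second step, the use of the connectedness of a Zariski open subset of $V^u$ is Ripoll's idea \cite[\S7.2]{Ripoll}, and parametrising the branch points directly by $V^u$ is as in \cite{Douv}.

Our inputs are the classical facts (I)--(V) stated below and textbook results on compact Riemann surfaces. Only (III) comes from the classification of reflection groups, and it underlies the earlier proof as well.

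\section{Coxeter elements and the discriminant}\label{partdisc}

\subsection{Invariant theory}
Decompose $W=\prod_a W_a$ and $V=\bigoplus_a V_a$ into irreducible components. Each $W_a$ is well generated; let $h_a$ be its largest degree. For a reflecting hyperplane $H$, let $\alpha_H$ be a linear form with kernel $H$ and $e_H$ the order of its pointwise stabiliser. The complement of these hyperplanes is denoted by $\Vreg$.

\begin{defn}\label{defcox}
An element $c\in W$ is a \emph{Coxeter element} if there is a vector $z=\sum_a z_a\in\Vreg$, with $z_a\in V_a$, such that $cz_a=e^{2\pi i/h_a}z_a$ for all $a$.
\end{defn}

This is the definition used in \cite{Ripoll}. We fix such a $z$ for our element $c$, and recall four facts.

\begin{enumerate}[(I)]
\item (Shephard--Todd, Chevalley, Steinberg; see \cite[Ch.~6]{OT}.) The ring $\C[V]^W$ is a polynomial ring in homogeneous invariants $f_1,\dots,f_n$, each of which may be taken to depend on one component $V_a$ only. The map $F=(f_1,\dots,f_n):V\to\C^n$ is proper and surjective, and its fibres are the orbits. Define $\Delta$ by $\Delta\circ F=\prod_H\alpha_H^{e_H}$. Then $W$ acts freely on $\Vreg$, and $F:\Vreg\to\{\Delta\neq0\}$ is an unramified covering.
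\item (\cite[Ch.~6]{OT}.) There are $W$-equivariant polynomial maps $\theta_1,\dots,\theta_n:V\to V$, the basic derivations, such that $\det\big(df_j(\theta_l)\big)_{j,l}$ is a nonzero constant multiple of $\Delta\circ F$.
\item (Orlik--Solomon \cite{OS}; see \cite[Thm.~2.4]{Bessis}.) The sum of the $e_H$ over the hyperplanes of $W_a$ equals $h_a\dim V_a$.
\item (Springer \cite[Thm.~4.2]{Springer}.) The eigenvalues of $c$ on $V_a$ are the $e^{2\pi i(1-d)/h_a}$, where $d$ runs through the degrees of $W_a$. As $2\le d\le h_a$, this gives $V^c=0$.
\end{enumerate}

\subsection{The preferred direction}
Let $A$ be the endomorphism of $V$ acting on $V_a$ by the scalar $1/h_a$. It commutes with $W$, and $e^{2\pi iA}z=cz$. If $f_j$ belongs to the component $V_a$, put $\omega_j=(\deg f_j)/h_a\in(0,1]$, and let $\Omega=\operatorname{diag}(\omega_1,\dots,\omega_n)$. By homogeneity and (III), for all $\lambda\in\C$,
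\[ F(e^{\lambda A}v)=e^{\lambda\Omega}F(v),\qquad \Delta(e^{\lambda\Omega}p)=e^{n\lambda}\Delta(p). \]
For real $s>0$ we write $s^A=e^{(\log s)A}$, and likewise $s^\Omega$.

Put $\eps=F(z)$, and scale the $\alpha_H$ so that $\Delta(\eps)=1$. Since $e^{2\pi i\Omega}\eps=F(cz)=\eps$, the $j$-th coordinate of $\eps$ vanishes unless $\omega_j=1$. Hence $e^{\lambda\Omega}\eps=e^\lambda\eps$. We shall study the lines $p+\C\eps$, for $p\in\C^n$, through the polynomials
\[ D_p(s)=\Delta(p+s\eps). \]
The following lemma is known in substance (compare \cite[Thm.~2.4 and Lemma~5.4]{Bessis}).

\begin{lemma}\label{lemD}
The polynomial $D_p$ is monic of degree $n$. If $w\in W$ and $p+s_0\eps\in F(V^w)$, then $D_p$ is divisible by $(s-s_0)^k$, where $k=\codim V^w$.
\end{lemma}

\begin{proof}
As $s\to+\infty$ we have $s^{-n}D_p(s)=\Delta(\eps+s^{-\Omega}p)\to1$, which proves the first assertion. The functions $df_j(\theta_l)$ are invariant. They are therefore the entries of $M\circ F$ for a polynomial matrix $M$ on $\C^n$, and $\det M$ is a nonzero multiple of $\Delta$. If $x\in V^w$, then all the $\theta_l(x)$ lie in $V^w$ by equivariance. So $M(p+s_0\eps)$ has rank at most $n-k$. After constant column operations, $k$ columns of $M(p+s\eps)$ are divisible by $s-s_0$.
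\end{proof}

\section{Geometric factorisations}\label{partgeo}

\subsection{Distinguished bases}
Let $S\subset\C$ be a set of $m+1$ points, contained in a disc $|s|<R$. We use $R$ as base point of $\C\setminus S$ and compose paths from left to right. When $R$ is increased, the base point is moved along the real axis.

A basis $\gamma=(\gamma_0,\dots,\gamma_m)$ of the free group $\pi_1(\C\setminus S,R)$ is \emph{distinguished} if its product is the positively oriented circle $|s|=R$, and if, for some numbering $s_0,\dots,s_m$ of $S$, each $\gamma_j$ is freely homotopic to a small positive circle around $s_j$. Such bases exist, and we have:

\begin{enumerate}[(I)]\setcounter{enumi}{4}
\item (Artin; see \cite[Thm.~1.9]{Birman}.) Any two distinguished bases lie in the same Hurwitz orbit under $B_{m+1}$.
\end{enumerate}

Loops around different points are not conjugate. So if the first loops of the two bases surround the same point, a braid relating the bases fixes the first strand.

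\subsection{Monodromy of a line}
Let $G$ be the inverse branch of $F$, on a small open ball around $\eps$, with $G(\eps)=z$. Let $p$ range over a bounded subset of $\C^n$, and take $R$ large. Then the roots of $D_p$ lie in $|s|<R$, and
\[ v_p(s)=s^A\,G(\eps+s^{-\Omega}p) \]
is defined for real $s\geq R$. It is continuous in $(p,s)$, and $F(v_p(s))=p+s\eps$.

Suppose that $S$ contains the roots of $D_p$, and let $\delta$ be a loop in $\C\setminus S$ based at $R$. The lift of $p+\delta\eps$ to $\Vreg$ that starts at $v_p(R)$ ends at $\rho_p(\delta)\,v_p(R)$ for a unique $\rho_p(\delta)\in W$. This defines a homomorphism
\[ \rho_p:\pi_1(\C\setminus S,R)\to W, \]
which does not change when $R$ is increased. By homotopy lifting,
\begin{equation}\label{eqconst}
\parbox{0.8\textwidth}{$\rho_p(\delta)$ stays constant when $p$ and $\delta$ vary continuously and $\delta$ keeps away from the roots of $D_p$.}
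\end{equation}

\begin{lemma}\label{lemlength}
We have $\ell(c)=n$. If $c=u_0\cdots u_m$ and $\sum_j\ell(u_j)=n$, then $\ell(u_j)=\codim V^{u_j}$ for all $j$.
\end{lemma}

\begin{proof}
The circle $|s|=R$ has image $c$ under every $\rho_p$. Indeed, \eqref{eqconst} reduces this to $p=0$, where the lift is $t\mapsto e^{2\pi itA}R^Az$, for $0\le t\le1$.

Choose $p$ so that the line $p+\C\eps$ misses $F(V^w)$ whenever $\codim V^w\geq2$. This is possible because the excluded points $F(x)-s\eps$, with $(x,s)\in V^w\times\C$, form a set of dimension at most $n-1$. Let $S$ be the set of roots of $D_p$ and $\gamma$ a distinguished basis. Since $F$ is proper with finite fibres, a small circle around $s_j$ lifts to a path staying close to one point $x$ above $p+s_j\eps$. The element of $W$ sending the start of this path to its end must then fix $x$. By the choice of $p$, it is trivial or a reflection, and so is its conjugate $\rho_p(\gamma_j)$. As $|S|\le n$, we get $\ell(c)\leq n$.

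The function $w\mapsto\codim V^w$ is subadditive, hence at most $\ell$. Since $V^c=0$, this gives $\ell(c)\geq n$. It also gives $n\leq\sum_j\codim V^{u_j}\leq\sum_j\ell(u_j)=n$, which forces equality term by term.
\end{proof}

\section{Every factorisation is geometric}\label{partreal}

\begin{thm}\label{thmreal}
Let $S=\{s_0,\dots,s_m\}$, and let $\gamma$ be a distinguished basis with $\gamma_j$ surrounding $s_j$. Let $c=u_0\cdots u_m$ in $W$, and suppose that the integers $k_j=\codim V^{u_j}\geq0$ add up to $n$. Then there is a point $p\in\C^n$ such that:
\begin{enumerate}[(i)]
\item $p+s_j\eps\in F(V^{u_j})$ for all $j$;
\item $D_p(s)=\prod_j(s-s_j)^{k_j}$;
\item $\rho_p(\gamma_j)=u_j$ for all $j$.
\end{enumerate}
\end{thm}

\subsection{The covering attached to a factorisation}
The homomorphism $\gamma_j\mapsto u_j$ defines a principal $W$-covering of $\C\setminus S$, together with a point $q_R$ above $R$, such that the lift of $\gamma_j$ from $q_R$ ends at $u_jq_R$. Filling in the punctures \cite[\S8]{Forster} gives a compact Riemann surface $\Sigma$, not assumed connected, with a holomorphic action of $W$ and quotient map $\pi:\Sigma\to\PP$. The stabilisers of the points above $s_j$ are the conjugates of $\langle u_j\rangle$. Those of the points above $\infty$ are the conjugates of $\langle c\rangle$. All other stabilisers are trivial.

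\begin{lemma}\label{lemvanish}
We have $\big(H^1(\Sigma,\CO)\otimes V\big)^W=0$.
\end{lemma}

\begin{proof}
For a finite-dimensional $W$-module $E$, put $\mu(E)=\dim(E\otimes V)^W$. This is additive in exact sequences, and $\mu(\C[W/K])=\dim V^K$ for every subgroup $K$.

Triangulate $\PP$ with $S\cup\{\infty\}$ among the vertices, and lift the triangulation to $\Sigma$. The cells above a given simplex form one orbit $W/K$. Here $\dim V^K=n$, except above $s_j$, where it is $n-k_j$, and above $\infty$, where it is $0$. Writing $H^l=H^l(\Sigma,\C)$, we obtain
\[ \mu(H^0)-\mu(H^1)+\mu(H^2)=n\,\chi(\PP)-\sum_jk_j-n=0. \]
Both $H^0$ and $H^2$ are the permutation module on the components of $\Sigma$. These form a single orbit, and one of them is stable under $c$. Since $V^c=0$, we get $\mu(H^0)=\mu(H^2)=0$, and thus $\mu(H^1)=0$. Finally, the natural map $H^1(\Sigma,\C)\to H^1(\Sigma,\CO)$ is equivariant, and it is surjective by the Hodge decomposition \cite[\S19]{Forster}.
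\end{proof}

\subsection{Mapping the covering to $V$}

\begin{proof}[Proof of Theorem~\ref{thmreal}]
Cover $\Sigma$ by the two $W$-stable open sets
\[ \Sigma_0=\pi^{-1}(\C),\qquad \Sigma_\infty=\pi^{-1}\big(\{|s|>R\}\cup\{\infty\}\big). \]
On the half-plane $\re\lambda\geq\log R$, let $q(\lambda)\in\Sigma$ be the lift of $e^\lambda$ with $q(\log R)=q_R$. As the circle $|s|=R$ has monodromy $c$, we have $q(\lambda+2\pi i)=c\,q(\lambda)$. Every point of $\Sigma_0\cap\Sigma_\infty$ can be written $w\,q(\lambda)$, and the only ambiguity is that $w\,q(\lambda+2\pi il)=wc^l q(\lambda)$ for $l\in\Z$. Since $e^{2\pi iA}z=cz$, the formula
\[ \psi\big(w\,q(\lambda)\big)=w\,e^{\lambda A}z \]
defines an equivariant holomorphic map $\psi:\Sigma_0\cap\Sigma_\infty\to V$.

View $\psi$ as a \v Cech cocycle. Its class in $H^1(\Sigma,\CO)\otimes V$ is invariant, hence zero by Lemma~\ref{lemvanish}. The first \v Cech cohomology of any open cover injects into $H^1$ \cite[\S12]{Forster}. So $\psi=\varphi-\eta$, with holomorphic maps $\varphi:\Sigma_0\to V$ and $\eta:\Sigma_\infty\to V$. Averaging over $W$, we may take both to be equivariant. As $\eta$ is bounded near $\pi^{-1}(\infty)$,
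\begin{equation}\label{eqasym}
e^{-\lambda A}\varphi(q(\lambda))\longrightarrow z\qquad\text{uniformly as }\re\lambda\to+\infty.
\end{equation}

The map $F\circ\varphi$ is invariant, so it equals $g\circ\pi$ for an entire map $g:\C\to\C^n$. Applying $F$ to \eqref{eqasym} and using $e^{\lambda\Omega}\eps=e^\lambda\eps$, we find
\[ e^{-\lambda\Omega}\big(g(e^\lambda)-e^\lambda\eps\big)\longrightarrow0. \]
All the $\omega_j$ are at most $1$, so $g(s)-s\eps=o(|s|)$ at infinity. By Liouville's theorem, $g(s)-s\eps$ is a constant $p$. In other words,
\begin{equation}\label{eqline}
F(\varphi(b))=p+\pi(b)\,\eps\qquad\text{for all }b\in\Sigma_0.
\end{equation}

Some point $b$ above $s_j$ is fixed by $u_j$. Then $\varphi(b)\in V^{u_j}$, and \eqref{eqline} gives (i). By Lemma~\ref{lemD}, $\prod_j(s-s_j)^{k_j}$ divides $D_p$. Both polynomials are monic of degree $n$, which gives (ii).

For large real $s$, the point $s^{-A}\varphi(q(\log s))$ lies in the image of $G$ by \eqref{eqasym}, and it lies above $\eps+s^{-\Omega}p$ by \eqref{eqline}. Hence $\varphi(q(\log s))=v_p(s)$. After increasing $R$ and moving $q_R$ accordingly, we thus have $\varphi(q_R)=v_p(R)$. Now $\varphi$ carries the lift of $\gamma_j$ from $q_R$ to the lift of $p+\gamma_j\eps$ from $v_p(R)$. The latter therefore ends at $\varphi(u_jq_R)=u_jv_p(R)$, which is (iii).
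\end{proof}

\section{Hurwitz orbits}\label{partorb}

In the next statement, $u$ may have any length, including $0$ and $1$.

\begin{thm}\label{thmmarked}
Let $\xi=(u,r_1,\dots,r_m)$ and $\xi'=(u',r'_1,\dots,r'_m)$ be tuples in $W$ with product $c$, where the $r_j$ and $r'_j$ are reflections and $\ell(u)=n-m$. If $u'$ is conjugate to $u$, then $\xi'=\xi\cdot\beta$ for a braid $\beta\in B_{m+1}$ fixing the first strand.
\end{thm}

\begin{proof}
Put $k=n-m$. By Lemma~\ref{lemlength}, $V^u$ and $V^{u'}$ have codimension $k$. Take $S=\{0,1,\dots,m\}$ and a distinguished basis $\gamma$ with $\gamma_j$ surrounding $j$. Theorem~\ref{thmreal} provides $p\in F(V^u)$ and $p'\in F(V^{u'})$ with
\[ \rho_p(\gamma)=\xi,\qquad\rho_{p'}(\gamma)=\xi',\qquad D_p(s)=D_{p'}(s)=s^k(s-1)\cdots(s-m). \]
Since $u$ and $u'$ are conjugate, $F(V^{u'})=F(V^u)$. So $p=F(x_0)$ and $p'=F(x_1)$ with $x_0,x_1\in V^u$.

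For $x\in V^u$, Lemma~\ref{lemD} gives $D_{F(x)}(s)=s^kQ_x(s)$, where $Q_x$ is monic of degree $m$ and has coefficients polynomial in $x$. The discriminant of $sQ_x(s)$ is a polynomial function of $x$ which is nonzero at $x_0$ and $x_1$. It has finitely many zeros on a complex line through these two points. We can therefore join them by a path $(x_t)_{0\le t\le1}$ in $V^u$ along which $sQ_{x_t}(s)$ has $m+1$ distinct roots. The set $S_t$ of these roots contains $0$ and all the roots of $D_{F(x_t)}$, and $S_0=S_1=S$.

Take $R$ large enough for all the points $F(x_t)$. Extend the motion of $S_t$ to an isotopy $(\tau_t)$ of $\C$, starting at the identity and supported in $|s|<R$. Thus $\tau_t(S)=S_t$ and $\tau_t(0)=0$. By \eqref{eqconst}, the tuple $\rho_{F(x_t)}(\tau_t\gamma)$ does not depend on $t$, so that $\rho_{p'}(\tau_1\gamma)=\xi$. Now $\tau_1\gamma$ is a distinguished basis for $S$ whose first loop surrounds $0$. By (V), $\gamma=(\tau_1\gamma)\cdot\beta$ for a braid $\beta$ fixing the first strand. Applying $\rho_{p'}$ gives $\xi'=\xi\cdot\beta$.
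\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Hurwitz moves permute the conjugacy classes of the factors, so the class of the long factor is constant on an orbit. Conversely, consider two primitive factorisations with conjugate long factors. By Lemma~\ref{lemlength}, they have the same number of reflections, namely $n$ minus the length of the long factor. Hurwitz moves bring each long factor, unchanged, to the first position. Theorem~\ref{thmmarked} then applies.
\end{proof}

\section{Strong conjugacy and reduced decompositions}\label{partstrong}

Write $w\preccurlyeq c$ when $\ell(w)+\ell(w^{-1}c)=n$. Following \cite[\S2]{Ripoll}, \emph{strong conjugacy} is the equivalence relation on $\{w : w\preccurlyeq c\}$ generated by the pairs $(w,w')$ such that, for some $x\in W$, one has $xw=w'x\preccurlyeq c$ and $\ell(xw)=\ell(x)+\ell(w)$. Ripoll's stronger statement, which includes reflections, needs no further geometry.

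\begin{cor}[Ripoll]
Two elements $u,u'\preccurlyeq c$ that are conjugate in $W$ are strongly conjugate, and conversely.
\end{cor}

\begin{proof}
The converse is immediate. For the direct statement, append reduced decompositions of $u^{-1}c$ and $u'^{-1}c$ to $u$ and $u'$. Theorem~\ref{thmmarked} gives a sequence of Hurwitz moves and inverse moves along which the strand carrying $u$ ends up carrying $u'$. In a move $(a,b)\mapsto(b,a')$, the only strand whose label changes is the one passing from $a$ to $a'=b^{-1}ab$. Here $ba'=ab$ is a product of two consecutive factors in a length-additive factorisation of $c$. As $\ell$ is subadditive and invariant under conjugation, $ba'\preccurlyeq c$ and $\ell(ba')=\ell(b)+\ell(a')$. So $a$ and $a'$ are strongly conjugate.
\end{proof}

We also recover the transitivity theorem that was an input to the original proof.

\begin{cor}[Deligne, Bessis]
The reduced decompositions of $c$ form a single Hurwitz orbit under $B_n$.
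\end{cor}

\begin{proof}
Apply Theorem~\ref{thmmarked} with $u=u'=1$, and erase the trivial entry. A move involving this entry leaves the sequence of reflections unchanged. Any other move is a Hurwitz move on that sequence.
\end{proof}

\end{document}
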